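\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Additive cyclic codes of arbitrary lengths over mixed alphabets,\\ generator polynomials and dual codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for generator polynomials of the dual of any additive cyclic code in $\Z_{m_1}^{n_1}\times\dots\times\Z_{m_r}^{n_r}$. The number of blocks, the moduli and the lengths are arbitrary, and the formula also holds over finite chain rings. A code is described by a square polynomial matrix, and passing to the dual amounts to transposing this matrix. For $\Z_2\Z_4$-additive cyclic codes in $\Z_2^\alpha\times\Z_4^\beta$, the formulas that Borges, Fern\'andez-C\'ordoba and Ten-Valls obtained for $\beta$ odd are extended to all $\alpha$ and $\beta$. The self-dual codes of this family are parametrized and counted for all lengths.
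\end{abstract}

\section{Introduction}

Let $\Z_m$ be the ring of integers modulo $m$. A $\Z_2\Z_4$-additive code is a subgroup of $\Z_2^\alpha\times\Z_4^\beta$. These codes go back to Delsarte \cite{Del}, their duality was developed in \cite{AddDual}, and the cyclic ones were introduced in \cite{Abu}.

We work in the following more general setting. Let $D$ be a principal ideal domain with field of fractions $K$. Let $m_1,\dots,m_r\in D$ be nonzero nonunits such that each $D/(m_i)$ is finite, and let $n_1,\dots,n_r$ be positive integers. An \emph{additive code} is a $D$-submodule $\C$ of $\prod_i (D/(m_i))^{n_i}$. It is \emph{cyclic} if it is invariant under the simultaneous cyclic shift of the $r$ blocks. For vectors $\bu=(u_1\mid\dots\mid u_r)$ and $\bv=(v_1\mid\dots\mid v_r)$ we put
$$\bu\cdot\bv=\sum_{i=1}^r\frac1{m_i}\sum_{j=0}^{n_i-1}u_{ij}v_{ij}\in K/D,\qquad
\C^\perp=\{\bv : \bu\cdot\bv=0\text{ for all }\bu\in\C\}.$$
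The main case is $D=\Z$. For $(m_1,m_2)=(2,4)$, multiplying by $4$ gives the inner product of \cite{AddDual}. Other choices of $D$ cover all finite commutative chain rings, since these are quotients of principal ideal domains \cite{Hun}.

In \cite{BFT}, Borges, Fern\'andez-C\'ordoba and Ten-Valls determined the generator polynomials of the dual of a $\Z_2\Z_4$-additive cyclic code with $\beta$ odd. Generators and duality were later studied for double cyclic codes over $\Z_4$ \cite{Gao}, for $\Z_{p^r}\Z_{p^s}$-additive cyclic codes \cite{BFT2}, and for $\Z_{p^r}\Z_{p^r}\Z_{p^s}$-additive cyclic codes \cite{FPU}. Generator polynomials of $\Z_p\Z_{p^2}\dots\Z_{p^s}$-additive cyclic codes were recently given in \cite{FPV}. These works rely on Hensel lifts and on lengths coprime to $p$.

Without coprimality, duals are known over fields, for quasi-cyclic codes \cite{LF} and generalized quasi-cyclic codes \cite{Mat}. They are also known for a single block over a Galois ring of characteristic $p^2$ \cite{KLL1,SE,JLS}, where the self-dual codes have been counted \cite{KLL2,JLS}. Triangular generating sets for a single block of any length are given in \cite{Sal} over chain rings and in \cite{DP} over $\Z_{p^e}$.

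Our main result, Theorem~\ref{main}, gives the dual with no condition on $r$, on the $m_i$ or on the $n_i$. To our knowledge, no such formula was available. It uses no factorization of $x^{n_i}-1$ and no Hensel lift. It extends the method of \cite{LF,Mat}, where the dual is read from an identity $AG=\diag(x^{n_i}-1)$, by adding to this identity the relations among the generators. The idea of transposing a matrix of relations comes from linkage in commutative algebra \cite{PS}.

The formula gives a triangular system in the order opposite to that of the given one. The original order is recovered by a sequence of greatest common divisor computations (Lemma~\ref{exchange}). We carry these out in closed form only for $\Z_2\Z_4$, in Theorem~\ref{z2z4}, which removes the hypothesis on $\beta$ from \cite{BFT}. Theorem~\ref{count} then gives the number of self-dual $\Z_2\Z_4$-additive cyclic codes for all $\alpha$ and $\beta$.

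\section{Additive cyclic codes}

\subsection{Parameters and generators}

Put $f_i=x^{n_i}-1$, $F=\diag(f_1,\dots,f_r)$ and $\Pi=\diag(m_1,\dots,m_r)$. Additive cyclic codes are the $D[x]$-submodules of $\R=\prod_i D[x]/(m_i,f_i)$. We identify a code with its preimage in $D[x]^r$, which is a module of row vectors containing the rows of $F$ and $\Pi$. The symbol $|\C|$ still denotes the number of codewords in $\R$.

An \emph{ordering} is a list $(p_1,i_1),\dots,(p_N,i_N)$ of primes $p_t\in D$ and block numbers $i_t$ such that $m_i=\prod_{t:\,i_t=i}p_t$ for every $i$. Fix an ordering. Let $D_t$ be the field $D/(p_t)$, and for $1\le t\le N+1$ let
$$\mu_{t,i}=\prod_{s<t,\ i_s=i}p_s,\qquad V_t=\mu_{t,1}D[x]\times\dots\times\mu_{t,r}D[x].$$
Thus $V_1=D[x]^r$, and $V_{N+1}$ is generated by the rows of $\Pi$. For $t\le N$, the map
$$\lc_t:V_t\longrightarrow D_t[x],\qquad \lc_t(\bv)=v_{i_t}/\mu_{t,i_t}\bmod p_t,$$
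is onto and has kernel $V_{t+1}$.

\begin{definition}
Let $\C$ be an additive cyclic code. Its $t$th \emph{pivot} $d_t$ is the monic generator of the ideal $\lc_t(\C\cap V_t)$. This ideal contains $f_{i_t}$, so $d_t$ divides $f_{i_t}$ in $D_t[x]$. A \emph{standard system} of $\C$ is a list of vectors $\bg_t\in\C\cap V_t$ with $\lc_t(\bg_t)=d_t$, for $1\le t\le N$.
\end{definition}

A standard system can be computed from any generators. Given generators of $\C\cap V_t$, apply Euclid's algorithm until only one of them, say $\bg$, has $\lc_t(\bg)\ne0$. A scalar multiple of $\bg$ serves as $\bg_t$, and the other generators together with $p_t\bg$ generate $\C\cap V_{t+1}$.

\begin{lemma}\label{division}
Let $\bg_1,\dots,\bg_N$ be a standard system of $\C$. Then $\C\cap V_t$ is generated by $\bg_t,\dots,\bg_N$ modulo $V_{N+1}$, and
$$|\C|=\prod_{t=1}^N|D_t|^{\,n_{i_t}-\deg d_t}.$$
\end{lemma}
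\begin{proof}
If $\bv\in\C\cap V_t$ and $\lc_t(\bv)=yd_t$, then $\bv-y\bg_t\in\C\cap V_{t+1}$. Repeating this step proves the first claim. The second follows from $(\C+V_t)/(\C+V_{t+1})\cong D_t[x]/(d_t)$ and $|\R|=\prod_t|D_t|^{n_{i_t}}$.
\end{proof}

Let $G$ be the $N\times r$ matrix with rows $\bg_t$. Apply Lemma~\ref{division} to the vectors $p_t\bg_t\in\C\cap V_{t+1}$ and to the rows of $F$. The quotients of these divisions form a strictly upper triangular $N\times N$ matrix $T$ and an $r\times N$ matrix $A$. For suitable matrices $U$ and $B$ over $D[x]$, we have
\begin{equation}\label{rel}
WG=U\Pi,\qquad AG=F+B\Pi,\qquad\text{where } W=\diag(p_1,\dots,p_N)-T.
\end{equation}
Any solution of \eqref{rel} over $D[x]$, with $T$ strictly upper triangular, may be used in what follows. We call
$$M=\begin{pmatrix}W&U\\A&B\end{pmatrix}$$
a \emph{relation matrix} of the system. The identities \eqref{rel} characterize standard systems.

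\begin{proposition}\label{criterion}
Let $\bg_t\in V_t$ be vectors such that every $\lc_t(\bg_t)$ is monic. If \eqref{rel} has a solution, then these vectors form a standard system of the code that they generate.
\end{proposition}
\begin{proof}
The module $\C$ generated by the $\bg_t$ and $V_{N+1}$ contains the rows of $F$, so it is a code. Let $\bv\in\C\cap V_t$, and write $\bv\equiv\sum_{s\ge j}y_s\bg_s$ modulo $V_{N+1}$. If $j<t$, then $\lc_j(\bv)=0$, so $p_j$ divides $y_j$. The first identity in \eqref{rel} then lets us increase $j$. Hence we may take $j=t$, and $\lc_t(\bv)$ is a multiple of $\lc_t(\bg_t)$.
\end{proof}

The next lemma changes the ordering. Polynomials over $D_t$ that are used as coefficients are lifted to $D[x]$ in any way.

\begin{lemma}\label{exchange}
Suppose that $p_t=p_{t+1}$ and $i_t\ne j=i_{t+1}$. Let $c\in D_t[x]$ be the reduction of $(\bg_t)_j/\mu_{t,j}$, and write $\delta=\gcd(c,d_{t+1})=yc+zd_{t+1}$. Then replacing $\bg_t,\bg_{t+1}$ by
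$$y\,\bg_t+z\,\bg_{t+1},\qquad \frac{d_{t+1}}{\delta}\,\bg_t-\frac{c}{\delta}\,\bg_{t+1}$$
gives a standard system for the ordering in which the entries $t$ and $t+1$ are interchanged.
\end{lemma}
\begin{proof}
Among the modules $V_s$, only $V_{t+1}$ changes. Identify $V_t/V_{t+2}$ with $D_t[x]^2$ by means of the blocks $i_t$ and $j$. The image of $\C\cap V_t$ is generated by $(d_t,c)$ and $(0,d_{t+1})$. The new vectors have images $(yd_t,\delta)$ and $(d_td_{t+1}/\delta,0)$. These generate the same module, because the substitution has determinant $-1$. So the new pivots are $\delta$ and $d_td_{t+1}/\delta$, and the new vectors attain them.
\end{proof}

If $m_i=p^{e_i}$ for all $i$, any two orderings with primes $p$ are joined by at most $\sum_{i<j}e_ie_j$ such exchanges. For other moduli, the code is the product of its primary components, and the lemma applies to each of them.

\subsection{Dual additive cyclic codes}

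We write $\bar v=v(x^{-1})$. This operation is defined on $\R$, where $x$ is invertible. The \emph{reciprocal} $v^*$ of a polynomial $v$ over a field is $x^{\deg v}\bar v$, scaled to be monic.

Let $K((x^{-1}))$ and $D((x^{-1}))$ be the rings of Laurent series in $x^{-1}$. Every monic polynomial is a unit of $D((x^{-1}))$. The following pairing is a variant of the map $\circ$ of \cite{BFT}.

\begin{definition}
For $\bu,\bv\in D[x]^r$, let
$$\bu\circ\bv=\sum_{i=1}^r\frac{u_iv_i}{m_if_i}\in K((x^{-1}))/D((x^{-1})).$$
We say that $\bu\circ\bv$ is \emph{polynomial} if it has a representative in $K[x]$. We denote by $\C^\circ$ the set of all $\bv$ such that $\bu\circ\bv$ is polynomial for every $\bu\in\C$.
\end{definition}

The pairing is $D[x]$-bilinear, and it is polynomial whenever one argument is a row of $F$ or $\Pi$. So $\C^\circ$ is an additive cyclic code.

\begin{proposition}\label{orth}
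The vector $\bar\bv$ is orthogonal to all the shifts of $\bu$ if and only if $\bu\circ\bv$ is polynomial. Hence $\C^\perp=\{\bar\bv:\bv\in\C^\circ\}$.
\end{proposition}
\begin{proof}
For $j\ge0$ and $k\ge1$, the coefficient of $x^{-k}$ in $x^j/(x^n-1)$ is $1$ if $n$ divides $j+k$, and $0$ otherwise. Therefore the coefficient of $x^{-k}$ in $\bu\circ\bv$ is $(x^k\bu)\cdot\bar\bv$.
\end{proof}

The \emph{opposite ordering} is the list $(p_N,i_N),\dots,(p_1,i_1)$. Keeping the original indices, its modules are
$$V'_t=\prod_{i=1}^r\frac{m_i}{\mu_{t+1,i}}D[x],\qquad D[x]^r=V'_N\supset\dots\supset V'_0=V_{N+1}.$$
The corresponding maps $\lc'_t:V'_t\to D_t[x]$ have kernels $V'_{t-1}$.

\begin{lemma}\label{leading}
If $\bu\in V_t$ and $\bv\in V'_t$, then
$$\bu\circ\bv=\frac1{p_t}\cdot\frac{\lc_t(\bu)\lc'_t(\bv)}{f_{i_t}}.$$
Here multiplication by $1/p_t$ embeds $D_t((x^{-1}))$ in $K((x^{-1}))/D((x^{-1}))$.
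\end{lemma}
\begin{proof}
We have $u_iv_i/m_i\in(\mu_{t,i}/\mu_{t+1,i})D[x]$. The factor $\mu_{t,i}/\mu_{t+1,i}$ is $1$ for $i\ne i_t$, so these blocks contribute zero. For $i=i_t$ the factor is $1/p_t$, and we obtain the stated term.
\end{proof}

Since $W$ is triangular with nonzero constant diagonal entries, $W^{-1}$ is an upper triangular matrix over $K[x]$. Let $\bh_1,\dots,\bh_N$ be the rows of
$$H=(\Pi AW^{-1})^\T .$$

\begin{proposition}\label{inverse}
We have $\det M=(-1)^rf_1\cdots f_r$ and
\begin{equation}\label{Minv}
M^{-1}=\begin{pmatrix}W^{-1}-G(\Pi F)^{-1}H^\T& GF^{-1}\\ F^{-1}H^\T&-\Pi F^{-1}\end{pmatrix}.
\end{equation}
Moreover, $H$ has entries in $D[x]$, and $\bg_s\circ\bh_t=(W^{-1})_{st}$ for all $s$ and $t$.
\end{proposition}
\begin{proof}
By \eqref{rel},
$$M\begin{pmatrix}I&G\\0&-\Pi\end{pmatrix}=\begin{pmatrix}W&0\\A&F\end{pmatrix}.$$
Since $\det W=p_1\cdots p_N=\det\Pi$, this gives $\det M$. It also gives
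$$M^{-1}=\begin{pmatrix}I&G\\0&-\Pi\end{pmatrix}\begin{pmatrix}W^{-1}&0\\-F^{-1}AW^{-1}&F^{-1}\end{pmatrix},$$
which is \eqref{Minv}.

Now $\det M$ is a unit of $D((x^{-1}))$, so all the entries of $M^{-1}$ lie in that ring. The lower left block shows that the entries of $H$ lie in $D((x^{-1}))\cap K[x]=D[x]$. The upper left block gives the last claim, because the $(s,t)$ entry of $G(\Pi F)^{-1}H^\T$ represents $\bg_s\circ\bh_t$.
\end{proof}

\begin{proposition}\label{standarddual}
The vectors $\bh_N,\dots,\bh_1$ form a standard system of $\C^\circ$ for the opposite ordering, and $\lc'_t(\bh_t)=f_{i_t}/d_t$.
\end{proposition}
\begin{proof}
By Proposition~\ref{inverse}, every $\bg_s\circ\bh_t$ is polynomial, so $\bh_t\in\C^\circ$.

Suppose that $\bh_t\in V'_s$ with $s\ge t$. This holds for $s=N$. By Lemma~\ref{leading} and Proposition~\ref{inverse},
$$\frac1{p_s}\cdot\frac{d_s\lc'_s(\bh_t)}{f_{i_s}}=(W^{-1})_{st}.$$
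If $s>t$, the right side is zero. Then $\lc'_s(\bh_t)=0$, and $\bh_t\in V'_{s-1}$. Descending on $s$, we obtain $\bh_t\in V'_t$. For $s=t$ the right side is $1/p_t$, so $\lc'_t(\bh_t)=f_{i_t}/d_t$.

Finally, let $\bv\in\C^\circ\cap V'_t$. Since $\bg_t\circ\bv$ is polynomial, Lemma~\ref{leading} shows that $f_{i_t}$ divides $d_t\lc'_t(\bv)$ in $D_t[x]$. Hence $f_{i_t}/d_t$ generates $\lc'_t(\C^\circ\cap V'_t)$.
\end{proof}

Together, these propositions give the main result.

\begin{theorem}\label{main}
Let $\C$ be an additive cyclic code, with any number of blocks, any moduli and any lengths. Let $\bg_1,\dots,\bg_N$ be a standard system of $\C$, with pivots $d_t$ and relation matrix $M$, and let $T$ and $A$ be as in \eqref{rel}. Define $\bh_t=(h_{t,1}\mid\dots\mid h_{t,r})$ by
\begin{equation}\label{formula}
h_{t,i}=m_i\sum_{k\ge1}\ \sum_{s_1<\dots<s_k=t}\frac{A_{i,s_1}T_{s_1,s_2}\cdots T_{s_{k-1},s_k}}{p_{s_1}p_{s_2}\cdots p_{s_k}}.
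\end{equation}
Then the following statements hold.
\begin{enumerate}
\item Every $h_{t,i}$ belongs to $D[x]$, and $\C^\perp=\langle\bh_1(x^{-1}),\dots,\bh_N(x^{-1})\rangle$.
\item For the opposite ordering, $\bh_N,\dots,\bh_1$ is a standard system of $\C^\circ$, and the pivots of $\C^\perp$ are the polynomials $(f_{i_t}/d_t)^*$. In particular, $|\C|\,|\C^\perp|=|\R|$.
\item The transpose $M^\T$ is a relation matrix of this system of $\C^\circ$, with the first $N$ indices read backwards.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $P=\diag(p_1,\dots,p_N)$. Expanding $W^{-1}=\sum_{k\ge0}P^{-1}(TP^{-1})^k$ shows that \eqref{formula} gives the entries of $H$. The substitution $x\mapsto x^{-1}$ preserves the image of each $V'_t$ in $\R$, so it replaces each pivot by its reciprocal. Hence items 1 and 2 follow from Propositions~\ref{orth}, \ref{inverse} and \ref{standarddual}, and from Lemma~\ref{division}.

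The lower blocks of $M^{-1}M=I$ read $H^\T W=\Pi A$ and $H^\T U=F+\Pi B$. Their transposes are $W^\T H=A^\T\Pi$ and $U^\T H=F+B^\T\Pi$. These are the identities \eqref{rel} for $H$ and $M^\T$.
\end{proof}

In practice, \eqref{formula} is evaluated by the following recursion in $D[x]^r$, in which the division by $p_t$ is exact:
\begin{equation}\label{recursion}
p_t\bh_t=(m_1A_{1,t}\mid\dots\mid m_rA_{r,t})+\sum_{s<t}T_{s,t}\bh_s.
\end{equation}
If all the $m_i$ equal one prime, we may take $T=0$. Then $H=A^\T$, as in \cite{LF,Mat}.

\begin{remark}
Except in Proposition~\ref{orth} and in the passage to reciprocals, we used only that the $f_i$ are monic. Let $f_i=x^{n_i}-\lambda_i$. For $u$ and $v$ of degree less than $n_i$, the coefficient of $x^{-1}$ in $uv/f_i$ is $\sum_ju_jv_{n_i-1-j}$. So for constacyclic blocks, \eqref{formula} still gives $\C^\circ$, and $\C^\perp$ is obtained by reversing each block of each word of $\C^\circ$.

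The theorem also applies to linear cyclic codes over any finite commutative Frobenius ring $S$. Such a ring has a generating character $\chi_S$, and the dual of a linear code equals its dual for the pairing $\chi_S(\bu\cdot\bv)$ \cite{Wood}. Decompose $(S,+)$ into cyclic groups, write $\bu$ in the resulting basis, and write $\bv$ in the dual basis for $\chi_S$. This pairing then becomes our inner product with $D=\Z$.
\end{remark}

\subsection{Dual $\Z_2\Z_4$-additive cyclic codes}

From now on, $D=\Z$, $(m_1,m_2)=(2,4)$ and $(n_1,n_2)=(\alpha,\beta)$. The normal form of \cite{Abu,BFT} corresponds to the ordering with $(i_1,i_2,i_3)=(2,2,1)$. For this ordering and any $\beta$, a standard system has the form
\begin{equation}\label{form}
\bg_1=(\ell\mid u),\qquad \bg_2=(k\mid 2a),\qquad \bg_3=(b\mid0).
\end{equation}
Here $u$ is quaternary, $\ell,k,a,b$ are binary, and the pivots are $u\bmod2$, $a$ and $b$.

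Let $h\in\Z[x]$ be any lift of the binary polynomial $(x^\beta-1)/u$. The divisions in \eqref{rel} define binary polynomials $\tau,\sigma,w,z$ by
\begin{equation}\label{quot}
\begin{gathered}
u\equiv\tau a,\qquad \tau k\equiv\sigma b,\qquad h\ell+wk\equiv zb\pmod 2,\\
hu+2wa\equiv x^\beta-1\pmod 4.
\end{gathered}
\end{equation}
In $\Z_2[x]$, write
$$d=\gcd(b,k)=\rho k+\rho'b,\qquad e=\gcd(d,\ell)=\nu\ell+\nu'd,\qquad \omega=\tau d/b.$$
Since $b/d$ and $k/d$ are coprime and $\tau k=\sigma b$, the quotient $\omega$ is a polynomial, and $\sigma=\omega k/d$.

\begin{theorem}\label{z2z4}
Let $\C$ be a $\Z_2\Z_4$-additive cyclic code with standard system \eqref{form}, where $\alpha,\beta\ge1$ are arbitrary. Then $\C^\circ$ has the following standard system, again of the form \eqref{form}:
$$\Bigl(\rho\,\frac{x^\alpha-1}{b}\Bigm| h\omega+2(\rho z+\rho'w)\Bigr),\qquad
\Bigl(\nu\,\frac{x^\alpha-1}{d}\Bigm|2\,\frac{he}{d}\Bigr),\qquad
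\Bigl(\frac{x^\alpha-1}{e}\Bigm|0\Bigr).$$
The quotients are taken in $\Z_2[x]$, and $\omega$ is lifted in any way. Replacing $x$ by $x^{-1}$ gives generators of $\C^\perp$, whose pivots are
$$\frac{(x^\beta-1)\,d^*}{a^*b^*},\qquad\frac{(x^\beta-1)\,e^*}{(u\bmod 2)^*\,d^*},\qquad\frac{x^\alpha-1}{e^*}.$$
\end{theorem}
\begin{proof}
Fix lifts $b'$ of $b/d$ and $k'$ of $k/d$, and lift $\tau$ and $\sigma$ as $\omega b'$ and $\omega k'$. By \eqref{quot}, we may take
$$T=\begin{pmatrix}0&\tau&\sigma\\0&0&0\\0&0&0\end{pmatrix},\qquad
A=\begin{pmatrix}0&0&(x^\alpha-1)/b\\h&w&z\end{pmatrix}.$$
Then \eqref{recursion} gives
$$\bh_1=(0\mid2h),\qquad\bh_2=(0\mid h\tau+2w),\qquad\bh_3=\Bigl(\frac{x^\alpha-1}{b}\Bigm|h\sigma+2z\Bigr).$$

Apply Lemma~\ref{exchange} to $\bh_3,\bh_2$. In $\Z_2[x]$ we have $\gcd(h\sigma,h\tau)=h\omega=\rho h\sigma+\rho'h\tau$. The first new vector is $\rho\bh_3+\rho'\bh_2$. Since $\rho k'+\rho'b'\equiv1\pmod2$, it differs from the first vector of the statement by a multiple of $\bh_1$. This difference does not affect the property of being a standard system. The second new vector is
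$$b'\bh_3-k'\bh_2=\Bigl(\frac{x^\alpha-1}{d}\Bigm|2\,\frac{bz+kw}{d}\Bigr)=\Bigl(\frac{x^\alpha-1}{d}\Bigm|2\,\frac{h\ell}{d}\Bigr).$$

Apply Lemma~\ref{exchange} again, to this vector and $\bh_1$. Now $\gcd(h\ell/d,h)=he/d=\nu h\ell/d+\nu'h$, and we obtain the other two vectors of the statement. The two exchanges turn the block order $(1,2,2)$ into $(2,2,1)$. The pivots of $\C^\perp$ are the reciprocals of $h\omega=(x^\beta-1)d/(ab)$, of $he/d$ and of $(x^\alpha-1)/e$.
\end{proof}

For $\beta$ odd, in the notation of \cite{BFT}, we have $u=fh+2f$, $a=f$, $d=\gcd(b,\ell g)$ and $e=\gcd(b,\ell)$. The three pivots above are then the reductions modulo $2$ of the polynomials $\bar f\bar h$, $\bar f$ and $\bar b$ of that paper.

\subsection{Self-dual $\Z_2\Z_4$-additive cyclic codes}

We now use the ordering with $(i_1,i_2,i_3)=(2,1,2)$, which is its own opposite. Let $\alpha_0$ and $\beta_0$ be the largest powers of $2$ dividing $\alpha$ and $\beta$, and put $\psi=x^{\beta/\beta_0}-1$.

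Let $E=\Z_2(x)/\Z_2[x,x^{-1}]$. By partial fractions, $E=\bigoplus_\varphi E_\varphi$, where $\varphi\ne x$ runs over the irreducible binary polynomials. Write $o_\varphi(\eta)$ for the order of the pole of $\eta$ at $\varphi$, which is $0$ if there is no pole. Put $\Tr\eta=\eta+\bar\eta$, and call a class \emph{fixed} if its trace is zero.

\begin{proposition}\label{param}
The self-dual $\Z_2\Z_4$-additive cyclic codes are in bijection with the quadruples $(b,h,y,z)$, where $b,h\in\Z_2[x]$ and $y,z\in E$, such that
$$bb^*=x^\alpha-1,\qquad hh^*\mid x^\beta-1,\qquad by=hy=hz=0,\qquad \Tr z=\xi+\varepsilon.$$
Here $y$ is represented by $\ell/b$ with $\deg\ell<\deg b$, $g=(x^\beta-1)/h$, and
$$\xi=\frac{\ell\bar\ell}{x^\alpha-1},\qquad
\varepsilon=\begin{cases}0&\text{if $\beta$ is odd,}\\ g\bar g/\psi^{3\beta_0/2}&\text{if $\beta$ is even.}\end{cases}$$
\end{proposition}
\begin{proof}
Let $\C$ be self-dual, with pivots $g,b,a$, and put $h=(x^\beta-1)/g$. Theorem~\ref{main} gives $bb^*=x^\alpha-1$ and $a=h^*$. Since $2\bg_1\in\C\cap V_3$, the polynomial $a$ divides $g$. That is, $hh^*\mid x^\beta-1$.

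Fix such $b$ and $h$. Let $\tilde g\in\Z_4[x]$ be the product of the Hensel lifts of the irreducible factors of $g$, taken with multiplicity. By division with remainder, a code with pivots $g,b,h^*$ has exactly one standard system of the form
$$\bg_1=(\ell\mid\tilde g+2v),\qquad\bg_2=(b\mid2c),\qquad\bg_3=(0\mid2h^*),$$
with $\ell,c,v$ binary, $\deg\ell<\deg b$ and $\deg c,\deg v<\deg h$.

Conversely, suppose that three vectors of this form generate a self-orthogonal code. Its pivots divide $g,b,h^*$, so by Lemma~\ref{division} it has at least $2^{\alpha/2+\beta}=|\R|^{1/2}$ words. Hence it is self-dual, and its pivots are exactly $g,b,h^*$. It remains to find the triples $(\ell,c,v)$ that give self-orthogonal codes.

By Proposition~\ref{orth}, $\bv$ is orthogonal to all the shifts of $\bu$ if and only if
$$\Phi(\bu,\bv)=\frac{2u_1\bar v_1}{x^\alpha-1}+\frac{u_2\bar v_2}{x^\beta-1},$$
computed modulo $4$, is a Laurent polynomial. This holds for all pairs involving $\bg_3$, and for $(\bg_2,\bg_2)$. Since $b\bar b=x^{-\alpha/2}(x^\alpha-1)$, we have
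$$\Phi(\bg_1,\bg_2)=2\bigl(x^{-\alpha/2}y+\bar c/h\bigr).$$
The map $c\mapsto\bar c/h$ is a bijection onto the classes of $E$ that are killed by $h$. So a suitable $c$ exists if and only if $hy=0$, and it is then unique.

Since $hh^*\mid x^\beta-1$, the quotient $\tilde g\bar{\tilde g}/\psi^{\beta_0}$ is a Laurent polynomial over $\Z_4$. If $\beta$ is even, squaring the congruence $\psi^{\beta_0/2}\equiv x^{\beta/2}-1\pmod2$ gives
$$x^\beta-1\equiv\psi^{\beta_0}+2\psi^{\beta_0/2},\qquad
\frac1{x^\beta-1}\equiv\psi^{-\beta_0}+2\psi^{-3\beta_0/2}\pmod4.$$
So, for both parities of $\beta$, we have $\tilde g\bar{\tilde g}/(x^\beta-1)=2\varepsilon$ modulo Laurent polynomials. Put $z=\bar v/h$. Then $\bar z=v\bar g/(x^\beta-1)$ in $E$, and $\Phi(\bg_1,\bg_1)=2(\xi+\varepsilon+\Tr z)$ modulo Laurent polynomials. This gives the last condition.
\end{proof}

Let $E_\varphi^i$ be the set of classes of $E_\varphi$ with $o_\varphi\le i$, and let $q=2^{\deg\varphi}$, so that $|E^i_\varphi|=q^i$. For a rational function $\eta$ whose component in $E_{x+1}$ is fixed, put $\chi(\eta)=(\eta+\bar\eta)(1)\in\Z_2$. This value depends only on that component.

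\begin{lemma}\label{trace}
Let $\eta\in E_\varphi+E_{\varphi^*}$ be fixed, and consider the equation $\Tr z=\eta$.
\begin{enumerate}
\item If $\varphi\ne\varphi^*$, it has a solution in $E_\varphi^i\oplus E_{\varphi^*}^{i'}$ if and only if $o_\varphi(\eta)\le\max(i,i')$. There are then $q^{\min(i,i')}$ solutions.
\item If $\varphi=\varphi^*\ne x+1$, it has a solution in $E_\varphi^i$ if and only if $o_\varphi(\eta)\le i$. There are then $q^{i/2}$ solutions.
\item If $\varphi=x+1$ and $i\ge1$, it has a solution in $E_\varphi^i$ if and only if $o_\varphi(\eta)<i$ and $\chi(\eta)=0$. There are then $2^{\lfloor i/2\rfloor+1}$ solutions.
\end{enumerate}
\end{lemma}
\begin{proof}
In case 1, the equation is equivalent to its component $z_\varphi+\overline{z_{\varphi^*}}=\eta_\varphi$. The two summands run over $E^i_\varphi$ and $E^{i'}_\varphi$, and the claim follows.

Put $\vartheta=x+x^{-1}$. In case 2, $\vartheta$ is a unit at $\varphi$, and $\eta=\Tr(x\eta/\vartheta)$. So the image and the kernel of $\Tr$ on $E_\varphi^i$ coincide, and both have $q^{i/2}$ elements.

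In case 3, the classes $\vartheta^{-n}$ and $(x+1)\vartheta^{-n}$, for $n\ge1$, have pole orders $2n$ and $2n-1$. They therefore form a basis of $E_\varphi$. Their traces are $0$ and $\vartheta^{1-n}$. So the fixed classes are spanned by the $\vartheta^{-n}$, on which $\chi=0$, and by $(x+1)\vartheta^{-1}$, on which $\chi=1$. The image of $E_\varphi^i$ is spanned by the $\vartheta^{-n}$ with $2n<i$, and the kernel has dimension $\lfloor i/2\rfloor+1$.
\end{proof}

Let $\alpha_\varphi$ and $\beta_\varphi$ be the multiplicities of $\varphi$ in $x^\alpha-1$ and $x^\beta-1$. Let $w_0=1$ and $w_\mu=q^\mu-q^{\mu-1}$ for $\mu\ge1$. Thus $w_\mu$ is the number of classes of $E_\varphi$ with pole order $\mu$.

\begin{theorem}\label{count}
Let $\alpha,\beta\ge1$. If $\alpha$ is odd, there is no self-dual $\Z_2\Z_4$-additive cyclic code. If $\alpha$ is even, the number of such codes is $\prod_\varphi S_\varphi$. The product runs over the irreducible binary factors of $(x^\alpha-1)(x^\beta-1)$, with one factor taken from each pair $\varphi\ne\varphi^*$, and
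\begin{align*}
S_{x+1}&=1+\sum_{1\le i<\beta_0/2}2^{\lfloor i/2\rfloor+1+\min(\lfloor(i-1)/2\rfloor,\ \alpha_0/2-1)}+\begin{cases}2^{\alpha_0}&\text{if }\beta_0=2\alpha_0,\\0&\text{otherwise,}\end{cases}\\[1mm]
S_\varphi&=\sum_{0\le i\le\beta_\varphi/2}q^{\,i/2+\min(\lfloor i/2\rfloor,\ \alpha_\varphi/2)}\qquad\text{if }\varphi=\varphi^*\ne x+1,\\[1mm]
S_\varphi&=\sum_{i+i'\le\beta_\varphi}q^{\min(i,i')}\sum_{j=0}^{\alpha_\varphi}\ \sum_{\substack{\mu\le\min(i,j),\ \mu'\le\min(i',\alpha_\varphi-j)\\ \mu+\mu'\le\max(i,i')}}w_\mu w_{\mu'}\qquad\text{if }\varphi\ne\varphi^*.
\end{align*}
All summation indices are nonnegative integers.
\end{theorem}
\begin{proof}
The condition $bb^*=x^\alpha-1$ forces $\alpha$ to be even. Assume this, and count the quadruples of Proposition~\ref{param}. In $\Z_2(x)$ we have
\begin{equation}\label{traces}
\xi+\bar\xi=\ell\bar\ell,\qquad \varepsilon+\bar\varepsilon=(1+x^{\beta/2}+x^\beta)\,g\bar g/\psi^{\beta_0}\quad(\beta\text{ even}).
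\end{equation}
These are Laurent polynomials, so the classes $\xi$ and $\varepsilon$ are fixed. The equation $\Tr z=\xi+\varepsilon$ splits into its components in the spaces $E_\varphi+E_{\varphi^*}$.

Fix $\varphi$. Let $i,i'$ be the multiplicities of $\varphi,\varphi^*$ in $h$, and let $j,\alpha_\varphi-j$ be their multiplicities in $b$. Put $\mu=o_\varphi(y)$ and $\mu'=o_{\varphi^*}(y)$. The conditions on $h$ and $y$ are
$$i+i'\le\beta_\varphi,\qquad\mu\le\min(i,j),\qquad\mu'\le\min(i',\alpha_\varphi-j).$$
If $\varphi=\varphi^*$, then $i=i'$, $j=\alpha_\varphi/2$ and $\mu=\mu'$.

Since $\xi=x^{-\alpha/2}(\ell/b)\overline{(\ell/b)}$, we have $o_\varphi(\xi)\le\mu+\mu'$, with equality when $\mu$ and $\mu'$ are both positive. For $\beta$ even,
$$o_\varphi(\varepsilon)=\max(0,\,i+i'-\beta_0/2)\le\max(i,i'),$$
because $\min(i,i')\le\beta_0/2$. For $\beta$ odd, $\varepsilon=0$.

Let $\varphi\ne x+1$. By Lemma~\ref{trace}, the local equation is solvable if and only if $o_\varphi(\xi)\le\max(i,i')$. This is equivalent to $\mu+\mu'\le\max(i,i')$, since both inequalities hold when $\mu\mu'=0$. Counting the components of $y$ and $z$ gives the last two formulas.

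Let $\varphi=x+1$. If $i=0$, then neither $\xi$ nor $\varepsilon$ has a pole at $\varphi$, and there is one solution. Let $i\ge1$, so that $\beta$ is even. By \eqref{traces}, $\chi(\xi)=1$ if and only if $\mu=\alpha_0/2$, and $\chi(\varepsilon)=1$ if and only if $i=\beta_0/2$. There are two cases.

If $i<\beta_0/2$, then $o_\varphi(\varepsilon)<i$ and $\chi(\varepsilon)=0$. By Lemma~\ref{trace}, the equation is solvable if and only if $2\mu<i$ and $\mu<\alpha_0/2$. This gives the sum in $S_{x+1}$.

If $i=\beta_0/2$, the condition $\chi(\xi+\varepsilon)=0$ means $\mu=\alpha_0/2$. Then $o_\varphi(\xi)=\alpha_0$ and $o_\varphi(\varepsilon)=i$. The residue field at $x+1$ is $\Z_2$, so $o_\varphi(\xi+\varepsilon)<i$ holds exactly when $\alpha_0=i$. In that case there are $2^{\alpha_0/2-1}$ choices for the component of $y$, and $2^{\alpha_0/2+1}$ for the component of $z$. This gives the term $2^{\alpha_0}$.

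Each local condition involves only $i,i',j,\mu,\mu'$ at the given $\varphi$. Hence the local counts multiply.
\end{proof}

\section{Examples}

We begin with a $\Z_2\Z_4$-additive cyclic code with $\beta$ even. Let $\alpha=2$ and $\beta=4$, and let $\C_1$ be generated by
$$(1\mid x^2+1),\qquad(x+1\mid2(x+1)),\qquad(x^2-1\mid0).$$
The identities \eqref{quot} hold with $h=x^2-1$, $\tau=x+1$, $\sigma=z=1$ and $w=0$. So these vectors form a standard system, by Proposition~\ref{criterion}. We have $d=x+1$ and $e=\omega=1$, and we may take $\rho=\nu=1$ and $\rho'=\nu'=0$. Theorem~\ref{z2z4} then returns the same three vectors. Since $\C_1$ is invariant under $x\mapsto x^{-1}$, it is self-dual. It has generator matrix
$$\left(\begin{array}{c|c}11&2200\\\hline10&1010\\01&0101\end{array}\right).$$
It is one of the four codes counted by the term $2^{\alpha_0}$ in Theorem~\ref{count}.

\bigskip
Next, consider $\C_2\subseteq\Z_4^2\times\Z_8^4$, where both lengths are even. We use the block order $(2,2,2,1,1)$ and the generators
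$$\bg_1=(1\mid(x-1)^2),\quad\bg_2=2\bg_1,\quad\bg_3=(2\mid4(x-1)),\quad\bg_4=(x^2-1\mid0),\quad\bg_5=(2(x-1)\mid0).$$
Put $h=x^2+2x+3$. Modulo the rows of $\Pi=\diag(4,8)$, we have
\begin{gather*}
2\bg_1=\bg_2,\qquad2\bg_2=(x-1)\bg_3-\bg_5,\qquad2\bg_4=(x+1)\bg_5,\qquad2\bg_3=2\bg_5=0,\\
(x^2-1\mid0)=\bg_4,\qquad(0\mid x^4-1)=h\bg_1+\bg_3-\bg_4-\bg_5.
\end{gather*}
So the system is standard, and these relations give $T$ and $A$. By \eqref{recursion},
\begin{gather*}
\bh_1=(0\mid4h),\qquad\bh_2=(0\mid2h),\qquad\bh_3=(0\mid x^3+x^2+x+1),\\
\bh_4=(2\mid-4),\qquad\bh_5=(x+1\mid-x^2-4x-9).
\end{gather*}
Replacing $x$ by $x^{-1}$, we find that $\C_2^\perp$ is generated by the shifts of
$$(00\mid6024),\qquad(00\mid1111),\qquad(20\mid4000),\qquad(11\mid7074).$$
Both $\C_2$ and $\C_2^\perp$ have $2^8$ codewords.

\bigskip
Finally, the following table gives some values of the formula in Theorem~\ref{count}.
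\begin{center}
\begin{tabular}{||l|c|c|c|c|c|c|c|c||}
\hline\hline
$(\alpha,\beta)$&$(2,2)$&$(2,4)$&$(4,4)$&$(2,8)$&$(4,8)$&$(6,12)$&$(14,7)$&$(14,14)$\\
\hline
Self-dual codes&1&7&3&11&31&133&37&431\\
\hline\hline
\end{tabular}
\end{center}
If the binary block is deleted, the same argument gives the factor $1+\sum_{1\le i<\beta_0/2}2^{\lfloor i/2\rfloor+1}$ at $x+1$. For $\beta=2,4,8,16$ it equals $1,3,11,59$, in agreement with the numbers of self-dual cyclic codes over $\Z_4$ found in \cite{KLL2}.

\begin{thebibliography}{99}

\bibitem{Abu} T. Abualrub, I. Siap and N. Aydin, $\Z_2\Z_4$-additive cyclic codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 1508--1514.

\bibitem{AddDual} J. Borges, C. Fern\'andez-C\'ordoba, J. Pujol, J. Rif\`a and M. Villanueva, $\Z_2\Z_4$-linear codes: generator matrices and duality, \emph{Des. Codes Cryptogr.} 54 (2010), 167--179.

\bibitem{BFT} J. Borges, C. Fern\'andez-C\'ordoba and R. Ten-Valls, $\Z_2\Z_4$-additive cyclic codes, generator polynomials and dual codes, arXiv:1406.4425.

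\bibitem{BFT2} J. Borges, C. Fern\'andez-C\'ordoba and R. Ten-Valls, On $\Z_{p^r}\Z_{p^s}$-additive cyclic codes, \emph{Adv. Math. Commun.} 12 (2018), 169--179.

\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{DP} S. T. Dougherty and Y. H. Park, On modular cyclic codes, \emph{Finite Fields Appl.} 13 (2007), 31--57.

\bibitem{FPV} C. Fern\'andez-C\'ordoba, O. P. Pandey and M. Villanueva, On $\Z_p\Z_{p^2}\dots\Z_{p^s}$-additive cyclic codes, arXiv:2612.32002.

\bibitem{FPU} C. Fern\'andez-C\'ordoba, S. Pathak and A. K. Upadhyay, On $\Z_{p^r}\Z_{p^r}\Z_{p^s}$-additive cyclic codes, arXiv:2202.11454.

\bibitem{Gao} J. Gao, M. Shi, T. Wu and F.-W. Fu, On double cyclic codes over $\Z_4$, \emph{Finite Fields Appl.} 39 (2016), 233--250.

\bibitem{Hun} T. W. Hungerford, On the structure of principal ideal rings, \emph{Pacific J. Math.} 25 (1968), 543--547.

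\bibitem{JLS} S. Jitman, S. Ling and E. Sangwisut, Hermitian self-dual cyclic codes of length $p^a$ over $\mathrm{GR}(p^2,s)$, arXiv:1401.6634.

\bibitem{KLL1} H. M. Kiah, K. H. Leung and S. Ling, Cyclic codes over $\mathrm{GR}(p^2,m)$ of length $p^k$, \emph{Finite Fields Appl.} 14 (2008), 834--846.

\bibitem{KLL2} H. M. Kiah, K. H. Leung and S. Ling, A note on cyclic codes over $\mathrm{GR}(p^2,m)$ of length $p^k$, \emph{Des. Codes Cryptogr.} 63 (2012), 105--112.

\bibitem{LF} K. Lally and P. Fitzpatrick, Algebraic structure of quasicyclic codes, \emph{Discrete Appl. Math.} 111 (2001), 157--175.

\bibitem{Mat} H. Matsui, On generator and parity-check polynomial matrices of generalized quasi-cyclic codes, \emph{Finite Fields Appl.} 34 (2015), 280--304.

\bibitem{PS} C. Peskine and L. Szpiro, Liaison des vari\'et\'es alg\'ebriques I, \emph{Invent. Math.} 26 (1974), 271--302.

\bibitem{Sal} A. S\u{a}l\u{a}gean, Repeated-root cyclic and negacyclic codes over a finite chain ring, \emph{Discrete Appl. Math.} 154 (2006), 413--419.

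\bibitem{SE} R. Sobhani and M. Esmaeili, A note on cyclic codes over $\mathrm{GR}(p^2,m)$ of length $p^k$, \emph{Finite Fields Appl.} 15 (2009), 387--391.

\bibitem{Wood} J. A. Wood, Duality for modules over finite rings and applications to coding theory, \emph{Amer. J. Math.} 121 (1999), 555--575.

\end{thebibliography}

\end{document}
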